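\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sn}[1]{\lvert #1\rvert_{W^{s,p}(G)}}
\newcommand{\capa}{\mathrm{cap}_{s,p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dv}{div}

\title[Local characterizations for fractional Sobolev spaces]
{Local characterizations for fractional Sobolev spaces on arbitrary open sets}
\author{Claude}
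\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fractional Sobolev seminorm of an arbitrary open set $G$ is the trace of a
first order energy in the upper half-space, with an explicit weight and with constants
independent of $G$. As applications, we identify the fractional capacity with the modulus of a
curve family, we describe the closure of the test functions in $W^{s,p}(G)$, and we characterize
the open sets for which this closure is the whole space. The results hold in every dimension and
for all $0<s<1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

For an open set $\emptyset\ne G\subsetneq\R^n$, $0<s<1$ and $1<p<\infty$, the space
$W^{s,p}(G)$ consists of the real-valued functions $u\in L^p(G)$ such that
\[
\sn{u}^p=\int_G\int_G\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx<\infty\,,
\]
and $W^{s,p}_0(G)$ is the closure of $C_c^\infty(G)$ in this space. Under the measure density
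condition, $|G\cap B(x,r)|\ge cr^n$ for $x\in G$ and $0<r\le1$, these functions extend to $\R^n$,
and the potential theory of $\R^n$ can be applied to them. By a theorem of Zhou \cite{Z}, no other
domain has this extension property. Our first result, Theorem \ref{t.trace}, gives a substitute
that works for every open set: one extends to the half-space $\Hs=\R^n\times(0,\infty)$ instead.

We write $X=(x,t)$ for points of $\Hs$ and identify $y\in\R^n$ with $(y,0)$. Let
\[
h(X)=\int_G\frac{t^{sp}}{|X-y|^{n+sp}}\,dy\,,\qquad
Pu(X)=\frac1{h(X)}\int_G\frac{t^{sp}\,u(y)}{|X-y|^{n+sp}}\,dy\,.
\]
The function $h$ is a smoothed density of $G$ near $x$ at scale $t$. It satisfies
$0<h\le c_0:=\int_{\R^n}(1+|y|^2)^{-(n+sp)/2}\,dy$. We equip $\Hs$ with the measure
\[
d\sigma(X)=h(X)^2\,t^{p-1-sp}\,dX\,.
\]
The trace $\Tr V(x)$ of a function $V$ on $\Hs$ is its limit in the mean over the dyadic boxes
above $x$, see \S\ref{s.dyadic}.

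\begin{thm}\label{t.trace}
Let $0<s<1$ and $1<p<\infty$. There is a constant $C=C(n,s,p)$ such that the following statements
hold for every open set $\emptyset\ne G\subsetneq\R^n$.
\begin{itemize}
\item[(1)] If $V\in W^{1,p}_{\mathrm{loc}}(\Hs)$ and $|\nabla V|\in L^p(\sigma)$, then $\Tr V$ exists
almost everywhere in $G$, and
\[
\sn{\Tr V}^p\le C\int_\Hs|\nabla V|^p\,d\sigma\,.
\]
\item[(2)] If $\sn{u}<\infty$, then $\Tr Pu=u$ almost everywhere in $G$, and
\[
\int_\Hs|\nabla Pu|^p\,d\sigma\le C\,\sn{u}^p\,.
\]
\item[(3)] If $p=2$ and $|u|_{W^{s,2}(G)}<\infty$, then $\dv(h^2t^{1-2s}\nabla Pu)=0$ in $\Hs$, and
\[
\int_\Hs|\nabla Pu|^2\,d\sigma=s\,c_0\,|u|_{W^{s,2}(G)}^2\,.
\]
\end{itemize}
\end{thm}

Thus the seminorm of $u$ is comparable to the least energy of an extension of $u$, and the set $G$
enters this local energy only through the factor $h^2$. On $\R^n$ itself $h$ is constant. Then (1)
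and (2) are the trace theorem of Gagliardo and Uspenski\u{\i}, see \cite{Ga,MR}, and (3) is the
extension theorem of Caffarelli and Silvestre \cite{CS}. Part (3) is a ground state transform of the
latter, in the spirit of \cite{FLS}, and it suggested the weight. The closest earlier results for
general $p$ identify Besov spaces with traces on hyperbolic fillings, \cite{BP,BS,BBS}. They
assume a doubling measure, and $\chi_G\,dx$ need not be doubling. Near a thin part of $G$, long
jumps may dominate over many consecutive scales, and the usual geometric series over scales are
then unavailable. Lemma \ref{l.clock} replaces these series.

Our first application concerns the capacity of a compact set $K\subset G$,
\[
\capa(K,G)=\inf\big\{\sn{u}^p\,:\,u\in C_c(G),\ u\ge1\text{ on }K\big\}\,.
\]
Dyda and V\"ah\"akangas \cite[\S3]{DV} proved that a weight $\omega\ge0$ satisfies
\begin{equation}\label{e.embedding}
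\int_G|u|^p\omega\,dx\le C\,\sn{u}^p\,,\qquad u\in C_c(G)\,,
\end{equation}
precisely when $\int_K\omega\le c\,\capa(K,G)$ for all compact $K\subset G$. This covers the
fractional Hardy inequality and the boundedness of zero extension; see also \cite{LV}. We show
that this nonlocal capacity is an extremal length. The modulus of a family $\Gamma$ of curves in
$\Hs$ is
\[
\Mod\Gamma=\inf\Big\{\int_\Hs\varrho^p\,d\sigma\,:\,\varrho\ge0\text{ is Borel and }
\int_\gamma\varrho\ge1\text{ for all }\gamma\in\Gamma\Big\}\,,
\]
and a property holds for almost every curve if it fails only on a family of modulus zero. Let
$\Gamma(K,G)$ be the family of curves in $\Hs$ that join $K$ to $\partial G\cup\{\infty\}$.

\begin{thm}\label{t.capacity}
Let $0<s<1$ and $1<p<\infty$. For every open set $\emptyset\ne G\subsetneq\R^n$ and every
compact set $K\subset G$,
\[
C^{-1}\Mod\Gamma(K,G)\le\capa(K,G)\le C\Mod\Gamma(K,G)\,,\qquad C=C(n,s,p)\,.
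\]
In particular, \eqref{e.embedding} holds if and only if there is $c>0$ such that
$\int_K\omega\le c\Mod\Gamma(K,G)$ for all such $K$.
\end{thm}

The second application is to the problem of describing $W^{s,p}_0(G)$, and of deciding when it
equals $W^{s,p}(G)$. For $p=2$ and bounded $G$, equality means that the censored $2s$-stable
process in $G$ has infinite lifetime. Bogdan, Burdzy and Chen \cite[\S2]{BBC} proved this, and they
settled the question under the measure density condition. Warma \cite{W} gave a criterion in terms
of a capacity that is defined by the nonlocal norm itself. Dyda and Kijaczko \cite{DK} obtained
a sufficient condition in terms of the Assouad codimension of $\partial G$, a partial converse for
plump sets, and a description of $W_0^{s,p}(G)$ when a Hardy inequality holds. See \cite{Ca} for
spaces defined by restriction. The following local characterization needs no assumption on $G$.

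\begin{thm}\label{t.zero}
Let $0<s<1$ and $1<p<\infty$, and let $\emptyset\ne G\subsetneq\R^n$ be open. A function
$u\in W^{s,p}(G)$ belongs to $W^{s,p}_0(G)$ if and only if $Pu$ tends to zero along almost every curve
that ends on $\partial G$. Moreover, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $C_c^\infty(G)$ is dense in $W^{s,p}(G)$;
\item[(2)] the curves in $\Hs$ that end on $\partial G$ have modulus zero.
\end{itemize}
\end{thm}

Theorems \ref{t.capacity} and \ref{t.zero} are modelled on results for first order spaces
\cite{F,Zi,He} and for networks \cite{Y}. Theorem \ref{t.trace} is what makes such arguments
available for the fractional seminorm.

Condition (2) can be tested by coverings. We call $\partial G$ \emph{$\beta$-negligible} if, for
every $\ve>0$, it is covered by countably many balls $B(x_i,r_i)$ with $r_i<\ve$ and
\[
\sum_i r_i^{\,n-sp}\,h(x_i,r_i)^\beta<\ve\,.
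\]
For $\beta=0$ this is the classical sufficient condition $\mathcal H^{n-sp}(\partial G)=0$, and the
requirement becomes weaker as $\beta$ grows. We find the best exponent in a range of parameters
that contains the case $p=2$, $n\ge3$.

\begin{thm}\label{t.cover}
Let $0<s<1$ and $1<p<\infty$ satisfy $(1-s)p<n-1$, and let
\[
\beta_0=1+\frac{(1-s)p}{n-1}\,.
\]
If $\partial G$ is $\beta_0$-negligible, then $C_c^\infty(G)$ is dense in $W^{s,p}(G)$. If $sp<1$, this
is false for every larger exponent, even among bounded domains.
\end{thm}

Since $\beta_0<2$, the example behind the last statement also shows that condition (2) in Theorem
\ref{t.zero} cannot be restricted to nontangential curves.

Our proof of the extension estimate depends on $p>1$, and we leave the endpoint open.

\begin{ques*}
Is there a linear operator that can replace $P$ in Theorem \ref{t.trace}(2) for $p=1$, with a
bound independent of $G$?
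\end{ques*}

The paper is organized as follows. In \S\ref{s.prelim} we prove two lemmas on the weight and
recall some facts on the modulus. Theorem \ref{t.trace} is proved in \S\ref{s.trace}. The two
directions of Theorems \ref{t.capacity} and \ref{t.zero} occupy \S\ref{s.necessary} and
\S\ref{s.sufficient}, and the latter section also treats the covering condition. The example that
completes Theorem \ref{t.cover} is constructed in \S\ref{s.example}.

\section{Preliminaries}\label{s.prelim}

Throughout, $G$, $s$ and $p$ are as in Theorem \ref{t.trace}, $\theta=n+sp$ and $p'=p/(p-1)$.
Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $n$, $s$ and $p$.
The norm in $L^p(\sigma)$ is denoted by $\|\cdot\|$.

\subsection{The weight}
We write
\[
\Lambda(X)=t^{-sp}h(X)=\int_G|X-y|^{-\theta}\,dy\,,\qquad
d\pi_X(y)=\Lambda(X)^{-1}|X-y|^{-\theta}\chi_G(y)\,dy\,.
\]
Then $\pi_X$ is a probability measure, $Pu(X)=\int u\,d\pi_X$, and
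$d\sigma=t^{p-1+sp}\Lambda^2\,dX$. The measure $\sigma$ is finite on bounded sets, because $h\le c_0$.
If $t\approx t'$ and $|x-x'|\lesssim t$, then $|X-y|\approx|X'-y|$ for all $y\in\R^n$, and so
\begin{equation}\label{e.harnack}
\Lambda(X)\approx\Lambda(X')\,,\qquad \pi_X\approx\pi_{X'}\,.
\end{equation}
For $y,z\in\R^n$ and fixed $t>0$ we have
\begin{equation}\label{e.conv}
\int_{\R^n}\frac{dx}{|X-y|^{\theta}}=c_0t^{-sp}\,,\qquad
\int_{\R^n}\frac{dx}{|X-y|^{\theta}|X-z|^{\theta}}\lesssim\frac{t^{-sp}}{(t+|y-z|)^{\theta}}\,.
\end{equation}
The second estimate follows from the first, since
$\max\{|X-y|,|X-z|\}\gtrsim t+|y-z|$.

\subsection{Dyadic cubes}\label{s.dyadic}
Let $\D_k$, $k\in\Z$, be the family of half-open dyadic cubes with side length $\ell(Q)=2^{-k}$, and let
$\D=\bigcup_k\D_k$. The cube of $\D_k$ that contains $x$ is $Q_k(x)$, and $x_Q$ is the center of $Q$.
We put
\[
T(Q)=Q\times(\ell(Q)/2,\ell(Q)]\,,\quad \Lambda(Q)=\Lambda(x_Q,\ell(Q))\,,\quad
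w(Q)=\ell(Q)^\theta\Lambda(Q)^2\,.
\]
We say that $\Tr V(x)=c$ if $\fint_{T(Q_k(x))}|V-c|\to0$ as $k\to\infty$. For $x\ne y$, let $j(x,y)$ be the
integer $j$ with $2^{-j-1}\le|x-y|<2^{-j}$.

The numbers $\Lambda_k(x)=\Lambda(x,2^{-k})$ increase strictly with $k$, but they may do so very slowly.
The following quantity is large when $\Lambda_k(x)$ takes many steps to double:
\[
b_k(x)=\sum_{i=0}^\infty2^{isp/2}\,\frac{\Lambda_k(x)}{\Lambda_{k+i}(x)}\in[1,\infty]\,.
\]
The next lemma shows that it is bounded on average, and that its negative powers make up for the
missing geometric growth.

\begin{lem}\label{l.clock}
If $Q\in\D_k$ and $X\in\Hs$ satisfies $2^{-k-1}<t\le2^{-k}$, then
\begin{equation}\label{e.pack}
\int_{G\cap Q}b_k(y)\,dy\lesssim\ell(Q)^\theta\Lambda(Q)\,,\qquad \int b_k\,d\pi_X\lesssim1\,.
\end{equation}
Moreover, for all $a,\ve>0$, $j\in\Z$ and $x\in G$,
\begin{equation}\label{e.clock}
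\sum_{k\ge j}b_k(x)^{-a}\Big(\frac{\Lambda_j(x)}{\Lambda_k(x)}\Big)^{\ve}\le C(a,\ve,s,p)\,.
\end{equation}
\end{lem}

\begin{proof}
If $y\in Q'\in\D_{k+i}$, then $\Lambda_{k+i}(y)\gtrsim\ell(Q')^{-\theta}|G\cap Q'|$. Hence
$\int_{G\cap Q'}\Lambda_{k+i}^{-1}\lesssim\ell(Q')^\theta$. Summing over the $2^{in}$ such cubes in $Q$, we get
\[
\int_{G\cap Q}\Lambda_{k+i}^{-1}\,dy\lesssim2^{-isp}\ell(Q)^\theta\,.
\]
Since $\Lambda_k\approx\Lambda(Q)$ on $Q$, the first estimate in \eqref{e.pack} follows by summation over $i$.
Together with \eqref{e.harnack} and \eqref{e.conv}, it gives
\[
\int_G\frac{b_k(y)\,dy}{|X-y|^{\theta}}\lesssim\sum_{Q\in\D_k}\frac{\ell(Q)^\theta\Lambda(Q)}{|X-x_Q|^\theta}
\lesssim t^{sp}\int_{\R^n}\frac{\Lambda(y,t)}{|X-y|^\theta}\,dy\lesssim\Lambda(X)\,,
\]
which is the second estimate.

For $l=0,1,\dots$, let $I_l$ be the set of those $k\ge j$ for which
$2^l\le\Lambda_k(x)/\Lambda_j(x)<2^{l+1}$. This is an interval of integers. If $k$ and $k+i$ lie in $I_l$, with
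$i\ge0$, then $b_k(x)\ge2^{isp/2-1}$. So $b_k(x)=\infty$ on $I_l$ if $I_l$ is infinite, and in any case
$\sum_{k\in I_l}b_k(x)^{-a}\le C(a,s,p)$. We multiply by $2^{-l\ve}$ and sum over $l$ to obtain
\eqref{e.clock}.
\end{proof}

This yields a discrete Hardy inequality.

\begin{lem}\label{l.hardy}
Let $g:\D\to[0,\infty)$ and $R_j(x)=\sum_{k\ge j}g(Q_k(x))$. Then
\[
\int_G\int_G\frac{R_{j(x,y)}(x)^p}{|x-y|^\theta}\,dy\,dx\lesssim
\int_G\sum_{j\in\Z}(\Lambda_j-\Lambda_{j-1})R_j^p\,dx\lesssim\sum_{Q\in\D}w(Q)g(Q)^p\,.
\]
\end{lem}

\begin{proof}
If $j(x,y)=j$, then
\[
|x-y|^{-\theta}\lesssim(4^{-j}+|x-y|^2)^{-\theta/2}-(4^{1-j}+|x-y|^2)^{-\theta/2}\,.
\]
The right hand side is positive for all $y$, and its integral over $y\in G$ equals
$\Lambda_j(x)-\Lambda_{j-1}(x)$. This proves the first inequality.

By \eqref{e.pack}, all $b_k(x)$ are finite for almost every $x\in G$. For such $x$, H\"older's inequality and
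\eqref{e.clock}, with $a=1/(p-1)$ and $\ve=a/2$, give
\[
R_j^p\lesssim\sum_{k\ge j}g(Q_k(x))^p\,b_k\,(\Lambda_k/\Lambda_j)^{1/2}\,.
\]
Since $\sum_{j\le k}(\Lambda_j-\Lambda_{j-1})\Lambda_j^{-1/2}\le\int_0^{\Lambda_k}r^{-1/2}\,dr=2\Lambda_k^{1/2}$, it follows that
\[
\sum_j(\Lambda_j-\Lambda_{j-1})R_j^p\lesssim\sum_kg(Q_k(x))^p\,\Lambda_k\,b_k\,.
\]
We integrate over $G$ and apply \eqref{e.pack} on each cube.
\end{proof}

\subsection{Curves and modulus}\label{s.modulus}
A curve is a locally rectifiable map from $[0,\infty)$ or $\R$ to $\Hs$, and an arc is a rectifiable map from a
compact interval to $\Hs$. Integrals over them are taken with respect to arc length. A curve ends on
$E\subset\R^n\cup\{\infty\}$ if it converges to a point of $E$ as the parameter tends to $+\infty$. Such a curve has
infinite hyperbolic length, that is, $\int_\gamma t^{-1}=\infty$.

We use the following facts from \cite{F}; see also \cite[Ch.~5]{HKST}. The modulus is countably subadditive.
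A family $\Gamma$ has modulus zero if and only if some Borel function $0\le\varrho\in L^p(\sigma)$ has infinite
integral over every curve in $\Gamma$. If Borel functions $\varrho_i\ge0$ satisfy $\|\varrho_i\|\to0$, then a
subsequence satisfies $\int_\gamma\varrho_i\to0$ for almost every curve $\gamma$ (Fuglede's lemma).

We also need a smoothing operation. For $\xi\in\R^{n+1}$ with $|\xi|<1/2$, the map $\Phi_\xi(X)=X+t\xi$ is a
$\frac32$-Lipschitz bijection of $\Hs$ with Jacobian between $\frac12$ and $\frac32$. The curve
$\gamma_\xi=\Phi_\xi\circ\gamma$ has the same limits in $\R^n\cup\{\infty\}$ as $\gamma$. For a Borel function
$0\le\varrho\in L^p(\sigma)$, let
\[
\tilde\varrho(X)=\frac32\fint_{B(X,t/2)}\varrho=\frac32\fint_{|\xi|<1/2}\varrho(\Phi_\xi(X))\,d\xi\,.
\]
This function is continuous on $\Hs$. By Jensen's inequality, \eqref{e.harnack} and Fubini's theorem,
\begin{equation}\label{e.smooth}
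\|\tilde\varrho\|\lesssim\|\varrho\|\,,\qquad
\fint_{|\xi|<1/2}\Big(\int_{\gamma_\xi}\varrho\Big)\,d\xi\le\int_\gamma\tilde\varrho\,.
\end{equation}

\section{Gagliardo-type characterization}\label{s.trace}

The three parts of Theorem \ref{t.trace} follow from the three propositions of this section.

\begin{prop}\label{p.trace}
Suppose $V\in W^{1,p}_{\mathrm{loc}}(\Hs)$ and $|\nabla V|\le\varrho\in L^p(\sigma)$. Then $\Tr V$ exists almost
everywhere in $G$, and $\sn{\Tr V}\lesssim\|\varrho\|$. If also $|\nabla V_i|\le\varrho$ for all $i$ and $V_i\to V$ in
$L^1_{\mathrm{loc}}(\Hs)$, then $\Tr V_i\to\Tr V$ almost everywhere in $G$, and $\sn{\Tr V_i-\Tr V}\to0$.
\end{prop}

\begin{proof}
Let $T^*(Q)=3Q\times(\ell(Q)/4,\ell(Q)]$ and
\[
g(Q)=\ell(Q)\Big(\fint_{T^*(Q)}\varrho^p\,dX\Big)^{1/p}\,.
\]
The boxes $T^*(Q)$ have bounded overlap, and on $T^*(Q)$ the density of $\sigma$ is comparable to
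$\ell(Q)^{p-n-1}w(Q)$. Hence $\sum_Qw(Q)g(Q)^p\lesssim\|\varrho\|^p$. By Lemma \ref{l.hardy}, for almost every
$x\in G$ all the sums $R_j(x)$ are finite, and therefore $R_j(x)\to0$ as $j\to\infty$.

Let $V_Q$ be the mean value of $V$ over $T(Q)$. The Poincar\'e inequality in $T^*(Q)$ gives
$\fint_{T(Q')}|V-V_Q|\lesssim g(Q)$ if $Q'$ is a child of $Q$, or if $Q'\subset3Q$ and $\ell(Q')=\ell(Q)$. By
telescoping, $\Tr V(x)$ exists for $x$ as above, and
\begin{equation}\label{e.tele}
|\Tr V(x)-V_{Q_j(x)}|\lesssim R_j(x)\,,\qquad j\in\Z\,.
\end{equation}
If $j=j(x,y)$, then $Q_j(y)\subset3Q_j(x)$. Thus
\begin{equation}\label{e.major}
|\Tr V(x)-\Tr V(y)|\lesssim R_{j(x,y)}(x)+R_{j(x,y)}(y)\,,
\end{equation}
and the seminorm estimate follows from Lemma \ref{l.hardy}.

The functions $V_i$ satisfy \eqref{e.tele} and \eqref{e.major} with the same $R_j$. The first inequality gives
convergence of the traces almost everywhere. The second then gives convergence in the seminorm, by
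dominated convergence.
\end{proof}

\begin{prop}\label{p.extension}
Suppose $\sn{u}<\infty$. Then $Pu$ is smooth and $\Tr Pu=u$ almost everywhere in $G$. The function
\[
\varrho_u(X)=\theta\iint\frac{|u(y)-u(z)|}{|X-y|}\,d\pi_X(y)\,d\pi_X(z)
\]
is continuous, $|\nabla Pu|\le\varrho_u$, and $\|\varrho_u\|\lesssim\sn{u}$. Moreover,
\begin{equation}\label{e.osc}
|Pu(X')-Pu(X)|\lesssim t\,\varrho_u(X)\qquad\text{if }|X'-X|\le t/2\,.
\end{equation}
\end{prop}

\begin{proof}
There is $z\in G$ with $\int_G|u(y)-u(z)|^p|y-z|^{-\theta}\,dy<\infty$. Hence $u\in L^p(\pi_X)$ for all $X$.
Differentiation under the integral sign shows that $Pu$ is smooth, and that
\[
\nabla Pu(X)=-\theta\iint\big(u(y)-u(z)\big)\frac{X-y}{|X-y|^2}\,d\pi_X(y)\,d\pi_X(z)\,.
\]
So $|\nabla Pu|\le\varrho_u$. The continuity of $\varrho_u$ and inequality \eqref{e.osc} follow by dominated
convergence and \eqref{e.harnack}. The function $Pu$ is the quotient of the convolutions of $u\chi_G$ and $\chi_G$
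with the same radially decreasing approximate identity. Therefore it converges nontangentially to $u(x)$ at every
Lebesgue point $x\in G$ of $u$.

It remains to estimate $\|\varrho_u\|$. For $X\in\Hs$ with $2^{-k-1}<t\le2^{-k}$ and for $y,z\in G$, we put
\[
\eta=\frac t{|X-y|}\,,\qquad \tau=\pi_X\{z':|X-z'|\ge|X-z|\}\,,\qquad A=\eta\,b_k(y)^{1-p}\,\tau^\ve\,,
\]
where $\ve=\min\{1/\theta,(p-1)/2\}$. Note that $A\le\eta\le1$, and that
\[
\eta^{p'}A^{-1/(p-1)}\le b_k(y)\,\tau^{-1/2}\,.
\]
Since $\pi_X\{z:\tau\le r\}\le r$ for all $r>0$, we have $\int\tau^{-1/2}\,d\pi_X(z)\le2$. Hence H\"older's
inequality and \eqref{e.pack} give
\[
\big(t\varrho_u(X)\big)^p\lesssim\iint|u(y)-u(z)|^p\,A\,d\pi_X(y)\,d\pi_X(z)\,.
\]
We integrate against $t^{-p}d\sigma=t^{sp-1}\Lambda^2\,dX$. The factor $\Lambda^2$ cancels the normalization of the two
probability measures, and so it suffices to prove that
\begin{equation}\label{e.kernel}
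\int_\Hs\frac{t^{sp-1}A}{|X-y|^\theta|X-z|^\theta}\,dX\lesssim d^{-\theta}\,,\qquad d=|y-z|>0\,.
\end{equation}
We split $\Hs$ into three regions.

Where $t\ge d$, we use $A\le1$ and \eqref{e.conv}. The contribution is at most
$C\int_d^\infty t^{-1-\theta}\,dt\lesssim d^{-\theta}$.

Where $t<d$ and $|X-y|\ge d/2$, we have $A\le\eta\le2t/d$. By \eqref{e.conv}, the contribution is at most
$Cd^{-\theta}\int_0^d(t/d)\,dt/t\lesssim d^{-\theta}$.

Finally, suppose that $t<d$ and $|X-y|<d/2$, so that $|X-z|>d/2$. If $|X-z'|\ge|X-z|$, then
$|(y,d)-z'|\le\frac32d+|X-z'|\le4|X-z'|$. Thus $\tau\lesssim\Lambda(y,d)/\Lambda(X)$. On the other hand, for
every $z'\in\R^n$,
\[
|X-z'|\le|X-y|+|(y,t)-z'|\le2\eta^{-1}|(y,t)-z'|\,,
\]
and hence $\Lambda(X)\gtrsim\eta^\theta\Lambda(y,t)$. Let $j=j(y,z)$; then $k\ge j$. Since $\theta\ve\le1$, the last two
estimates yield
\[
A\lesssim b_k(y)^{1-p}\big(\Lambda_j(y)/\Lambda_k(y)\big)^\ve\,.
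\]
The right hand side does not depend on $x$. By \eqref{e.conv} and \eqref{e.clock}, this region contributes at most
\[
Cd^{-\theta}\sum_{k\ge j}b_k(y)^{1-p}\big(\Lambda_j(y)/\Lambda_k(y)\big)^\ve\lesssim d^{-\theta}\,.
\]
This proves \eqref{e.kernel}.
\end{proof}

\begin{prop}\label{p.identity}
If $p=2$ and $|u|_{W^{s,2}(G)}<\infty$, then $\dv(h^2t^{1-2s}\nabla Pu)=0$ and
$\int_\Hs|\nabla Pu|^2\,d\sigma=sc_0|u|_{W^{s,2}(G)}^2$.
\end{prop}

\begin{proof}
The kernels $k_y(X)=t^{2s}|X-y|^{-\theta}$ are annihilated by the operator
$\mathcal L=\dv(t^{1-2s}\nabla\,\cdot\,)$, see \cite{CS}. The same then holds for $h$ and for $hPf$, whenever
$f\in L^1(\pi_X)$. Hence
\[
\dv(h^2t^{1-2s}\nabla Pf)=h\,\mathcal L(hPf)-hPf\,\mathcal Lh=0\,.
\]
Applying this to $f=u$ and $f=u^2$, we find that the variance
\[
Z=P(u^2)-(Pu)^2=\frac1{2h^2}\int_G\int_G|u(y)-u(z)|^2\,k_yk_z\,dy\,dz
\]
satisfies
\begin{equation}\label{e.variance}
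\dv(h^2t^{1-2s}\nabla Z)=-2h^2t^{1-2s}|\nabla Pu|^2\,.
\end{equation}
We have $t|\nabla\log k_y|\lesssim1$ and $t|\nabla\log h|\lesssim1$. By \eqref{e.conv}, the field $h^2\nabla Z$ is
therefore integrable over every slab $\{t_1<t<t_2\}$ with $0<t_1<t_2<\infty$. We test \eqref{e.variance} with cutoff
functions in $x$ that increase to $1$, and obtain
\[
2\int_{\{t_1<t<t_2\}}|\nabla Pu|^2\,d\sigma=J(t_1)-J(t_2)\,,
\]
where
\begin{align*}
J(t)&=t^{1-2s}\int_{\R^n}h^2\partial_tZ\,dx=\frac12\int_G\int_G|u(y)-u(z)|^2\,\kappa_t(y,z)\,dy\,dz\,,\\
\kappa_t(y,z)&=t^{-2s}\int_{\R^n}k_yk_z\;t\partial_t\log\frac{k_yk_z}{h^2}\,dx\,.
\end{align*}
By \eqref{e.conv}, $|\kappa_t(y,z)|\lesssim(t+|y-z|)^{-\theta}$. Hence $J(t)\to0$ as $t\to\infty$.

To find the limit as $t\to0$, we fix $y\ne z$ in $G$ and choose $r>0$ such that $B(y,2r)$ and $B(z,2r)$ are disjoint
subsets of $G$. The points $x$ outside $B(y,r)\cup B(z,r)$ contribute $O(t^{2s})$ to $\kappa_t(y,z)$. Uniformly for
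$x\in B(y,r)$,
\[
t^{-2s}k_z\to|x-z|^{-\theta}\,,\qquad t\partial_t\log k_z\to2s\,,\qquad t\partial_t\log h\to0\,.
\]
The last limit holds because $h=c_0-\int_{\R^n\setminus G}k_{y'}\,dy'$. As functions of $x-y$, the kernels $k_y$ and
$t\partial_tk_y$ are $L^1$-dilates of fixed integrable functions, with integrals $c_0$ and $0$. So the contribution of
$B(y,r)$ tends to $2sc_0|y-z|^{-\theta}$, and so does that of $B(z,r)$. By dominated convergence,
$J(t)\to2sc_0|u|_{W^{s,2}(G)}^2$ as $t\to0$.
\end{proof}

\section{Necessary conditions for approximation}\label{s.necessary}

In this section we prove the lower bound for the capacity in Theorem \ref{t.capacity}, and the two necessity
statements in Theorem \ref{t.zero}. At a boundary point where $G$ is very thin, $Pu$ need not tend to zero even if
$u\in C_c^\infty(G)$. The modulus does not detect this behaviour.

\begin{lem}\label{l.vanish}
Suppose $u$ is bounded and $\sn{u}<\infty$. Let $E$ be the set of points of $\R^n\cup\{\infty\}$ that have a
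neighbourhood $O$ with $u=0$ on $G\cap O$. Then $Pu\to0$ along almost every curve that ends on $E$.
\end{lem}

\begin{proof}
Consider sets $\Omega$ of two kinds: $\{X\in\Hs:|X-x_0|<r\}$, where $u=0$ on $G\cap B(x_0,2r)$, and
$\{X\in\Hs:|X|>2r\}$, where $u=0$ on $G\setminus B(0,r)$. Countably many of them suffice to contain a tail of every
curve that ends on $E$, so we may fix $\Omega$. On this set, $|Pu|\Lambda\le C(u,\Omega)(1+|X|)^{-\theta}$. Hence
$\varrho=\chi_\Omega|Pu|^{2/p}\,t^{-1}$ satisfies
\[
\|\varrho\|^p=\int_\Omega|Pu|^2\Lambda^2\,t^{sp-1}\,dX<\infty\,.
\]
By Proposition \ref{p.extension}, $\int_\gamma(\varrho+|\nabla Pu|)<\infty$ for almost every curve $\gamma$. Then $Pu$ has a
limit along $\gamma$. If $\gamma$ ends on $E$ and has a tail in $\Omega$, this limit is zero, because the tail has infinite
hyperbolic length.
\end{proof}

\begin{prop}\label{p.necessary}
The following statements hold.
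\begin{itemize}
\item[(a)] $\Mod\Gamma(K,G)\lesssim\capa(K,G)$ for every compact set $K\subset G$.
\item[(b)] If $u\in W_0^{s,p}(G)$, then $Pu\to0$ along almost every curve that ends on $\partial G$.
\item[(c)] If $W_0^{s,p}(G)=W^{s,p}(G)$, then the curves that end on $\partial G$ have modulus zero.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $u\in C_c(G)$ have finite seminorm, with $u\ge1$ on $K$. For $x_0\in K$ we have $Pu(X)\to u(x_0)\ge1$ as
$X\to x_0$. By Lemma \ref{l.vanish}, $Pu$ tends to zero at the other end of almost every $\gamma\in\Gamma(K,G)$, and then
$\int_\gamma|\nabla Pu|\ge1$. The claim follows from Proposition \ref{p.extension}.

(b) Let $u_i\in C_c^\infty(G)$ converge to $u$ in $W^{s,p}(G)$. Then $Pu_i\to Pu$ pointwise, by H\"older's inequality, and
$\|\nabla P(u_i-u)\|\to0$. We pass to a subsequence given by Fuglede's lemma. For almost every curve $\gamma$ that ends on
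$\partial G$, every $Pu_i$ tends to zero along $\gamma$, by Lemma \ref{l.vanish}, and
\[
\sup_\gamma|Pu_i-Pu|\le|P(u_i-u)(\gamma(0))|+\int_\gamma|\nabla P(u_i-u)|\to0\,.
\]
Hence $Pu$ tends to zero along $\gamma$.

(c) Fix $r>0$ and $u\in C_c^\infty(\R^n)$ with $u=1$ on $B(0,r)$. Along almost every curve that ends on
$\partial G\cap B(0,r)$ we have $Pu\to0$, by (b), and $P(1-u)\to0$, by Lemma \ref{l.vanish}. Since $Pu+P(1-u)=1$, these
curves have modulus zero. We let $r\to\infty$.
\end{proof}

\section{Sufficient conditions for approximation}\label{s.sufficient}

Here we finish the proofs of Theorems \ref{t.capacity} and \ref{t.zero}, and we prove the first assertion of Theorem
\ref{t.cover}. Test functions will be obtained from traces of distance functions. Observe that if $v\in W^{s,p}(G)$
vanishes outside a compact subset of $G$, then its zero extension lies in $W^{s,p}(\R^n)$. The mollifications of $v$ then
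converge to $v$ in $W^{s,p}(G)$, and so $v\in W_0^{s,p}(G)$.

Let $\psi(X)=e^{-|X|}t^{-(1-s)/2}$. Since $h\le c_0$, we have $\psi\in L^p(\sigma)$. For a nonempty compact set
$E\subset\R^n\cup\{\infty\}$, we fix a $1$-Lipschitz function $\varphi_E\ge0$ on $\overline\Hs$ that extends continuously to
$\infty$ and vanishes exactly on $E$. We can take $\min\{1,\dist(X,E)\}$ if $\infty\notin E$, and
$\min\{(1+|X|)^{-1},\dist(X,E\cap\R^n)\}$ otherwise. Let
\[
N_i(E)=\{X\in\Hs:\varphi_E(X)<1/i\}\,.
\]
For small $a>0$ the set $\{a\le\varphi_E\le2a\}$ is bounded. An arc that joins $\{\varphi_E\ge2a\}$ to $\{\varphi_E\le a\}$ has
length at least $a$ in this set. If also $\int_\gamma\psi\le L$, then the arc meets
\begin{equation}\label{e.compact}
\{X\in\Hs:a\le\varphi_E(X)\le2a,\ \psi(X)\le L/a\}\,,
\end{equation}
which is a compact subset of $\Hs$.

For a positive continuous function $\varrho$ on $\Hs$, let $d_\varrho(X,Y)$ be the infimum of $\int_\gamma\varrho$ over the arcs that
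join $X$ to $Y$. The functions $d_\varrho(\cdot,N_i(E))$ increase with $i$. They are locally Lipschitz, and their gradients are
bounded by $\varrho$ almost everywhere.

\begin{lem}\label{l.escape}
Suppose $\varrho$ is continuous and $\varrho\ge\ve\psi$ for some $\ve>0$. Let $F(X)=\lim_id_\varrho(X,N_i(E))$. If $F(X)<\infty$ and
$\delta>0$, then there is a curve $\gamma$ that starts at $X$, ends on $E$, and satisfies $\int_\gamma\varrho\le F(X)+\delta$.
\end{lem}

\begin{proof}
Let $0<a<\varphi_E(X)/2$ be small. Choose arcs $\gamma_i$ from $X$ to $N_i(E)$ with $\int_{\gamma_i}\varrho\le F(X)+1/i$. For large $i$,
the arc $\gamma_i$ contains a point $Y_i$ of the compact set \eqref{e.compact}, with $L=(F(X)+1)/\ve$. A subsequence converges to a
point $Y\in\Hs$, and $d_\varrho(Y_i,Y)\to0$ along it. For $j\le i$,
\[
d_\varrho(X,Y_i)+d_\varrho(Y_i,N_j(E))\le F(X)+1/i\,.
\]
Letting first $i\to\infty$ and then $j\to\infty$, we see that
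\[
d_\varrho(X,Y)+F(Y)\le F(X)\,,\qquad\varphi_E(Y)\le2a\,.
\]
Iteration gives points $X=X_0,X_1,\dots$ with $\varphi_E(X_k)\to0$ and $\sum_kd_\varrho(X_k,X_{k+1})\le F(X)$. We join them by
almost shortest arcs, and obtain a curve $\gamma$ with $\int_\gamma\varrho\le F(X)+\delta$. Since $\psi$ is bounded away from zero on
bounded sets, $\gamma$ has finite length in every ball. Thus it converges in $\overline\Hs\cup\{\infty\}$, and $\varphi_E$ vanishes at
its limit.
\end{proof}

\begin{prop}\label{p.sufficient}
The following statements hold.
\begin{itemize}
\item[(a)] $\capa(K,G)\lesssim\Mod\Gamma(K,G)$ for every compact set $K\subset G$.
\item[(b)] If $u\in W^{s,p}(G)$ and $Pu\to0$ along almost every curve that ends on $\partial G$, then $u\in W_0^{s,p}(G)$.
\end{itemize}
\end{prop}

Part (b) contains the implication (2) $\Rightarrow$ (1) of Theorem \ref{t.zero}. The last assertion of Theorem
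\ref{t.capacity} follows from the capacity estimates and the result of \cite{DV} quoted after \eqref{e.embedding}.

\begin{proof}
We write $E=\partial G\cup\{\infty\}$ and $N_i=N_i(E)$. If $V=0$ on $N_i$, then $\Tr V$ vanishes in $G$ outside the compact set
$\{x\in G:\varphi_E(x)\ge1/i\}$.

(a) We may assume that $K\ne\emptyset$. Let $\varrho_0\in L^p(\sigma)$ be admissible for $\Gamma(K,G)$. By \eqref{e.smooth}, the continuous
function $\varrho=\tilde\varrho_0+\ve\psi$, $\ve>0$, is also admissible. We claim that $d_\varrho(N_i(K),N_i)\ge1/2$ for some $i$.

Suppose not. Then there are arcs $\gamma_i$ from $N_i(K)$ to $N_i$ with $\int_{\gamma_i}\varrho<1/2$. Since $K$ and $E$ are disjoint, for
large $i$ these arcs meet a fixed compact set of the form \eqref{e.compact}, defined by $\varphi_K$. As in the proof of Lemma
\ref{l.escape}, we find $Y\in\Hs$ such that
\[
d_\varrho(Y,N_j(K))+d_\varrho(Y,N_j)\le1/2\qquad\text{for all }j\,.
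\]
We apply that lemma to $K$ and to $E$, and join the two curves at $Y$. The result is a curve $\gamma\in\Gamma(K,G)$ with
$\int_\gamma\varrho<1$, which is a contradiction.

With $i$ as in the claim, let $V=\min\{1,2d_\varrho(\cdot,N_i)\}$. Its trace lies between $0$ and $1$, equals $1$ near $K$, and vanishes
outside a compact subset of $G$. Mollifications of $\Tr V$ at small scales are test functions for $\capa(K,G)$. By Proposition
\ref{p.trace} and \eqref{e.smooth},
\[
\capa(K,G)^{1/p}\le\sn{\Tr V}\lesssim\|\varrho_0\|+\ve\|\psi\|\,.
\]
We let $\ve\to0$ and take the infimum over $\varrho_0$.

(b) There is $\varrho_0\in L^p(\sigma)$ with infinite integral over every curve that ends on $\partial G$ and along which $Pu$ does not tend to
zero. We first show that
\begin{equation}\label{e.every}
Pu\to0\text{ along }\gamma\,,\quad\text{if $\gamma$ ends on $\partial G$ and }\int_\gamma(\varrho_u+\tilde\varrho_0)<\infty\,.
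\end{equation}
Indeed, $Pu$ has a limit along such a curve. By \eqref{e.smooth}, there is $\xi$ with $\int_{\gamma_\xi}\varrho_0<\infty$, and then $Pu\to0$ along
$\gamma_\xi$. Every tail of $\gamma$ has infinite hyperbolic length, so $\liminf t\varrho_u=0$ along $\gamma$. By \eqref{e.osc}, the limits along $\gamma$
and $\gamma_\xi$ coincide.

Fix $M>0$ and $\zeta\in C_c^\infty(\R^{n+1})$ with $0\le\zeta\le1$. Let
\[
V=\zeta\min\{(Pu)_+,M\}\,,\qquad\varrho=\varrho_u+M|\nabla\zeta|+\tilde\varrho_0+\psi\,.
\]
Then $\varrho$ is continuous and belongs to $L^p(\sigma)$, and the change of $V$ along any arc is at most the integral of $\varrho$ over it.
Suppose $\gamma$ starts at $X$, ends on $E$, and satisfies $\int_\gamma\varrho<\infty$. Then $V\to0$ along $\gamma$, either by \eqref{e.every} or
because $\zeta$ has compact support. Hence $\int_\gamma\varrho\ge V(X)$. By Lemma \ref{l.escape}, the functions
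\[
V_i=\min\{V,d_\varrho(\cdot,N_i)\}
\]
increase to $V$. They satisfy $|\nabla V_i|\le\varrho$ and vanish on $N_i$, so $\Tr V_i\in W_0^{s,p}(G)$. Since
$0\le\Tr V_i\le\Tr V\in L^p(G)$, Proposition \ref{p.trace} shows that $\Tr V_i\to\Tr V$ in $W^{s,p}(G)$. Consequently
\[
\zeta(\cdot,0)\min\{u_+,M\}=\Tr V\in W_0^{s,p}(G)\,.
\]
We let $M\to\infty$. Then we replace $\zeta$ by $\zeta(\cdot/r)$, where $\zeta=1$ near the origin, and let $r\to\infty$. Both limits exist in
$W^{s,p}(G)$, by dominated convergence and the bound
\[
\int_{\R^n}\frac{|\zeta(x/r,0)-\zeta(y/r,0)|^p}{|x-y|^{\theta}}\,dy\le C(\zeta)\,r^{-sp}\,.
\]
Thus $u_+\in W_0^{s,p}(G)$. The same argument applies to $-u$.
\end{proof}

We turn to the covering condition. The choice of good radii by means of the maximal function is borrowed from the construction of
sets with thin boundaries in non-doubling harmonic analysis, see \cite{T}.

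\begin{prop}\label{p.cover}
Suppose $(1-s)p<n-1$. The curves that start above height $2r$ and end on $B(x_0,r)$ have modulus at most
$Cr^{n-sp}h(x_0,r)^{\beta_0}$, where $C=C(n,s,p)$. Consequently, if $\partial G$ is $\beta_0$-negligible, then
$W_0^{s,p}(G)=W^{s,p}(G)$.
\end{prop}

\begin{proof}
By translation and scaling, we may assume that $x_0=0$ and $r=1$. Let $m=h(0,1)\le c_0$, so that $|G\cap B(0,6)|\lesssim m$. We apply the weak
type estimate for the maximal function on $\R$ to the image of $\chi_{G\cap B(0,6)}\,dy$ under $y\mapsto|y|$. This gives a Borel set
$I\subset(1,2)$ with $|I|\ge1/2$ such that
\[
|G\cap B(x,a)|\lesssim ma\qquad\text{if }|x|\in I\text{ and }0<a\le4\,.
\]
For such $x$ and $0<t<2$, summation over dyadic annuli centered at $x$ yields
\[
h(x,t)\lesssim t^{sp}\sum_{j\ge0}m\,(2^jt)^{1-\theta}+t^{sp}m\lesssim m\,t^{1-n}\,;
\]
the term $t^{sp}m$ accounts for $G\setminus B(x,2)$. Also, $\int_{|x|<2}t^{sp}|X-y|^{-\theta}\,dx\lesssim(1+|y|)^{-\theta}$ for $0<t<2$, and
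therefore $\int_{|x|<2}h(x,t)\,dx\lesssim m$. Let
\[
\varrho=2\chi_{\{|x|\in I,\ t<2\}}+\chi_{\{|x|<2,\ 1<t<2\}}\,.
\]
A curve in our family enters the cylinder $\{|x|<2,\ t<2\}$ for the last time through its side or through its top. In both cases the
integral of $\varrho$ over the rest of the curve is at least $1$. Since $0<(1-s)p<n-1$,
\[
\|\varrho\|^p\lesssim m^2+m\int_0^2\min\{1,m\,t^{1-n}\}\,t^{(1-s)p-1}\,dt\lesssim m^{\beta_0}\,.
\]
This proves the first claim. If $\partial G$ is $\beta_0$-negligible, subadditivity shows that the curves which start above any fixed height and
end on $\partial G$ have modulus zero. The second claim now follows from Theorem \ref{t.zero}.
\end{proof}

\section{A counterexample}\label{s.example}

The following domain is a tree of thin tubes. It has a very small density near its limit set, but the curves that run just above the
tubes still have positive modulus.

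\begin{thm}\label{t.example}
Let $0<s<1$ and $1<p<\infty$ satisfy $(1-s)p<n-1$ and $sp<1$, and let $\beta>\beta_0$. There is a bounded domain $G\subset\R^n$ such that
$\partial G$ is $\beta$-negligible and $W_0^{s,p}(G)\ne W^{s,p}(G)$.
\end{thm}

\begin{proof}
Note that $n\ge2$. Choose $0<\lambda<1/2$ so close to $1/2$ that $q=2^n\lambda^{n-sp}>1$. Then choose $0<\delta<1$ such that
\begin{equation}\label{e.choice}
q\,\delta^{(n-1)\beta}<1<q\,\delta^{(n-1)\beta_0}\,.
\end{equation}
Since $q<\lambda^{-sp}$ and $\beta_0>1$, we have $\lambda^{sp}<\delta^{n-1}$. In this proof, the constants may depend on $\lambda$, $\delta$ and $\beta$.

Let $\mathcal C$ be the Cantor set of all sums $\sum_{i\ge0}\lambda^ie_i$ with $e_i\in\{-1,1\}^n$. The $2^{nk}$ partial sums $\sum_{i<k}\lambda^ie_i$ are the
vertices of generation $k$. Their mutual distances are at least $\lambda^k$. We join each such vertex $c$ to each of its successors $c+\lambda^ke$ by a
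polygonal arc that changes one coordinate at a time. These are the $2^{n(k+1)}$ arcs of generation $k$, and each has length $n\lambda^k$.

Every point of such an arc shares a coordinate with $c$ or with $c+\lambda^ke$, because $n\ge2$. This coordinate is the midpoint of a gap in the
projection of $\mathcal C$. Its distance from the projection is at least $c_1\lambda^k$, where $c_1=\lambda(1-2\lambda)/(1-\lambda)$. Let
$\ve_k=c_1(\lambda\delta)^k/2$, let $G_k$ be the union of the open cubes with side length $2\ve_k$ centered on the arcs of generation $k$, and let
$G=\bigcup_{k\ge0}G_k$. Then $G$ is a bounded domain, and $\dist(y,\mathcal C)\approx\lambda^k$ for $y\in G_k$. Hence $\mathcal C\subset\partial G$, and
$\partial G\setminus\mathcal C$ is contained in countably many hyperplanes.

We first show that $\partial G$ is $\beta$-negligible. The hyperplanes are null sets for $\mathcal H^{n-sp}$, as $sp<1$, so it suffices to cover $\mathcal C$.
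We have $|G_j\cap B(x,r)|\lesssim\delta^{j(n-1)}r^n$ for $r\gtrsim\lambda^j$. Thus, for $x\in\mathcal C$,
\[
h(x,\lambda^k)\lesssim\lambda^{ksp}\sum_{j\ge0}\delta^{j(n-1)}\max\{\lambda^j,\lambda^k\}^{-sp}\lesssim\delta^{k(n-1)}\,,
\]
where we used $\lambda^{sp}<\delta^{n-1}<1$. The set $\mathcal C$ is covered by $2^{nk}$ balls with centers in $\mathcal C$ and radii comparable to $\lambda^k$.
For this covering,
\[
\sum_ir_i^{\,n-sp}h(x_i,r_i)^\beta\lesssim\big(q\,\delta^{(n-1)\beta}\big)^k\,,
\]
and the right hand side tends to zero by \eqref{e.choice}.

By Theorem \ref{t.zero}, it remains to show that the curves ending on $\partial G$ have positive modulus. We lift each arc of generation $k$ to
height $\ve_k$, and continue it by a vertical segment down to height $\ve_{k+1}$. Let $S_k$ be the family of these $2^{n(k+1)}$ lifted arcs. Their total
length is comparable to $2^{nk}\lambda^k$, and their total length inside any ball of radius $\ve_k$ is at most $C\ve_k$. On these arcs $t\approx\ve_k$ and
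$h\approx1$. Each sequence $(e_i)$ determines a curve that consists of one arc from every $S_k$ and ends on $\mathcal C$.

Let $\varrho\in L^p(\sigma)$ be admissible for the curves that end on $\partial G$. By \eqref{e.smooth}, so is $\tilde\varrho$. For a point $X$ on an arc of $S_k$,
Jensen's inequality gives
\[
\tilde\varrho(X)^p\lesssim\ve_k^{-n-(1-s)p}\int_{B(X,t/2)}\varrho^p\,d\sigma\,.
\]
Hence $\sum_{\gamma\in S_k}\int_\gamma\tilde\varrho^{\,p}\lesssim\ve_k^{-(n-1)\beta_0}\|\varrho\|^p$. We average the admissibility condition over independent and
uniformly distributed $e_i$, and apply H\"older's inequality:
\begin{align*}
1\le\sum_{k\ge0}2^{-n(k+1)}\sum_{\gamma\in S_k}\int_\gamma\tilde\varrho
&\lesssim\|\varrho\|\sum_{k\ge0}\big(2^{-nk}\lambda^{k(p-1)}\ve_k^{-(n-1)\beta_0}\big)^{1/p}\\
&\approx\|\varrho\|\sum_{k\ge0}\big(q\,\delta^{(n-1)\beta_0}\big)^{-k/p}\,.
\end{align*}
The last series converges by \eqref{e.choice}. Thus $\|\varrho\|\gtrsim1$, as required.
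\end{proof}

\begin{rem*}
Let $\beta=2$ in Theorem \ref{t.example}, and fix $L>1$. Suppose a curve starts above height $2r$, ends at $z\in B(x_0,r)$, and stays in the cone
$\{|X-z|\le Lt\}$. It has length at least $r$ in the box $\{|x-x_0|<(2L+1)r,\ r<t<2r\}$. By \eqref{e.harnack}, such curves have modulus at most
$C(L)\,r^{n-sp}h(x_0,r)^2$. So the nontangential curves that end on $\partial G$ have modulus zero, although $C_c^\infty(G)$ is not dense in $W^{s,p}(G)$.
\end{rem*}

\end{document}
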